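\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ty}{\mathsf{T}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{The Optimal Forgery Exponent of Keyless Authentication in a Noisy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best security attainable in Jiang's keyless authentication model. Alice reaches Bob through a DMC $W_1$, the attacker reaches him through a DMC $W_2$, and the attacker controls a two-way noiseless channel. Suppose that a protocol has $r\ge3$ flows, uses $W_1$ $n$ times, and authenticates a source space ${\cal S}$ with $\log^{(r)}|{\cal S}|=nR>0$. For every pair of channels and every such rate, the optimal forgery probability is $2^{-nE(R)+o(n)}$, where
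\[
E(R)=\Big[\sup_P\min\Big\{\tfrac12\big(I(P,W_1)-R\big),\ \sum_aP(a)\min_{Q\in Cov(W_2)}D\big(W_1(\cdot|a)\|Q\big)\Big\}\Big]^+ .
\]
The converse holds for every correctness error below one. The same proof settles, up to a logarithmic term, the tradeoff among rounds, length and security in the manual channel model of Naor, Segev and Smith. We then show that additional rounds can improve the exponent. With unrestricted interaction, arbitrarily large sources can be authenticated with an exponent above half the Shannon capacity, and close to the full capacity over very noisy binary symmetric channels.
\end{abstract}

\section{Introduction}
In a message authentication protocol, Alice transfers a source state $S$ to Bob in a way that exposes any interference by an attacker Oscar. Oscar may alter a running conversation so that Bob ends up with a wrong state (substitution, or type I attack). He may also open a conversation in Alice's name (impersonation, or type II attack).

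If Oscar has unlimited computing power, Alice needs a resource that he lacks. Since \cite{GMS74}, this has usually been a secret key. Jiang \cite{J1,J2} showed that a discrete memoryless channel (DMC) $W_1$ from Alice to Bob can replace the key, even though Oscar sees all traffic and has his own DMC $W_2$ to Bob. With enough interaction over an insecure noiseless channel, a fixed number $n$ of uses of $W_1$ authenticates a source of any size. The question left open is how much security these $n$ uses provide.

\subsection{Related works}
The protocol of \cite{J2} has forgery probability $2^{-\Omega(\sqrt n)}$ and a round complexity within an additive constant of the optimum. The same paper bounds the forgery probability from below by $2^{-H(F)}-\delta-1/|{\cal S}|$, where $F$ is the input of $W_1$ and $\delta$ is the correctness error. This bound is vacuous unless $\delta$ is very small, and it involves neither the noise nor the number of rounds.

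Shrinking a message by repeated interactive hashing goes back to Gemmell and Naor \cite{GN}. Naor, Segev and Smith \cite{NSS} studied the manual channel model, in which Alice has one noiseless authenticated string of $\ell$ bits. For forgery probability $\epsilon$ and $r$ flows, they achieved $\ell=2\log(1/\epsilon)+O(\log^{(r)}|{\cal S}|)+O(1)$. They also proved $\ell\ge2\log(1/\epsilon)-O(1)$ for long messages. Their lower bound does not depend on $r$, and their attacker may run one party ahead of the other.

Ahlswede and Dueck \cite{AD} found the condition $R+2E\le C$ for identification codes, where $R$ is the doubly exponential rate and $E$ is the exponent of false identification. Those codes are non-interactive and face no active attacker. Authentication over noisy channels has also been studied with a shared key \cite{LGP,PGYB} and against an attacker who disturbs the channel itself \cite{KK,GBKKY,BPDK}. These works treat one-way codes in other models.

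\subsection{Contribution}
Our main result (Theorem \ref{t:main}) is that the function $E(R)$ in the abstract is the exact forgery exponent. It covers all DMC pairs, every number $r\ge3$ of flows and all rates $R>0$. Protocols may spread their channel uses over the flows and may feed outputs back. For example, for binary symmetric channels (BSCs) with crossover probabilities $p<p'\le1/2$,
\[
E(R)=\big[\min\{\tfrac12(1-h(p)-R),\ D(p\|p')\}\big]^+ .
\]
The main new ingredient is a substitution attack in which Oscar answers Bob's last challenge by posterior sampling. The attack is not asymptotic. In the manual channel model it shows that the two known costs add: the optimal length is $2\log(1/\epsilon)+\log^{(r)}|{\cal S}|$ up to a logarithmic term (Corollary \ref{c:manual}).

Let $C$ be the capacity of $W_1$. Since $E(R)\le C/2$, and the same factor $1/2$ appears in \cite{NSS}, one might expect $C/2$ to bound the exponent for all large sources. Section \ref{s:inf} shows that this is false. For unrestricted interaction we give a protocol that exceeds $C/2$, together with single-letter upper bounds. These bounds match in several cases but not in general.

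\section{Preliminaries}
\noindent{\bf Notions.} All alphabets are finite and logarithms have base 2.
\begin{itemize}
\item $[N]=\{1,\dots,N\}$, $[x]^+=\max\{x,0\}$, and $h$ is the binary entropy.
\item $\log^{(j)}$ is the $j$-fold logarithm. Its inverse is the tower $\tw_j$, with $\tw_0(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$.
\item For an input law $P$ and a channel $W$, the output law is $PW$, the joint law is $P\times W$, and the mutual information is $I(P,W)$.
\item $D(\cdot\|\cdot)$ and $D(\cdot\|\cdot|P)$ denote divergence and conditional divergence.
\item $Cov(W)$ is the convex hull of the rows of $W$.
\end{itemize}

\subsection{Channel quantities}
Fix $W_1:{\cal X}\to{\cal Z}$ and $W_2:{\cal Y}\to{\cal Z}$. Put
\[
d(a)=\min_{Q\in Cov(W_2)}D(W_1(\cdot|a)\|Q),\qquad d(P)=\sum_aP(a)d(a),
\]
with $0\cdot\infty=0$, and let $Q_a$ attain $d(a)$. If some $d(a)$ is infinite, then $d(P)=\infty$ on a dense set of $P$. In that case
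\begin{equation}\label{e:drop}
\sup_P\min\{f(P),d(P)\}=\max_Pf(P)\quad\text{for every continuous }f .
\end{equation}

The following notions are needed only for Section \ref{s:inf}. A {\em self-coupling} is a channel $\Lambda:{\cal X}\to{\cal Z}^2$ whose two marginal channels equal $W_1$. The self-coupling with conditionally independent outputs is written $W_1^{[2]}$. Define
\begin{align*}
A(P)&=\min_\Lambda\big\{I(P,\Lambda)+D(P\Lambda\|PW_1^{[2]})\big\},\\
B(P)&=\min_\Lambda\big\{I(P,\Lambda)+D(\Lambda\|W_1^{[2]}|P)\big\}.
\end{align*}
Both objectives are convex in $\Lambda$, so the minimizers may be taken symmetric in the two outputs. The function $B$ is continuous.

\subsection{Typical sequences}
Given $P$, choose $n$-types converging to $P$ and supported inside its support, and let ${\cal C}_n\subseteq{\cal X}^n$ be their type classes. For $x\in{\cal C}_n$, let $\Ty(x)$ consist of all $z\in{\cal Z}^n$ such that the joint type of $(x,z)$ is within $\ell_1$-distance $\gamma$ of $P\times W_1$.

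\begin{lemma}\label{l:typ}
Let $J_1<I(P,W_1)$, $J_2<d(P)$ and $J_3<A(P)$. Let $X,X'$ be independent and uniform on ${\cal C}_n$. For some $\gamma>0$, all large $n$, and all $x\in{\cal C}_n$, $y\in{\cal Y}^n$, $z\in{\cal Z}^n$:
\begin{itemize}
\item[(i)] $W_1^n(\Ty(x)|x)\ge1-2^{-\Omega(n)}$;
\item[(ii)] $\Pr[z\in\Ty(X)]\le2^{-nJ_1}$ and $\Ex\,W_1^n(\Ty(x)|X)\le2^{-nJ_1}$;
\item[(iii)] $W_2^n(\Ty(x)|y)\le2^{-nJ_2}$;
\item[(iv)] $\Ex\big[W_1^n(\Ty(X')|X)^2\big]\le2^{-nJ_3}$.
\end{itemize}
\end{lemma}
\pf Item (i) follows from Hoeffding's inequality. For the others we sum over polynomially many joint types $\sigma$, using the standard estimates in \cite[Chapter 2]{CK}.

In (ii), the pair $(X,z)$ has joint type $\sigma$ with probability at most $2^{-nI_\sigma(X;Z)+o(n)}$. The expectation in (ii) does not depend on $x$, by permutation invariance. Averaging it over $x$ reduces it to the first bound.

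In (iii), a joint type $\sigma$ of $(x,y,z)$ contributes at most $2^{-nD(\sigma_{Z|XY}\|W_2|\sigma_{XY})}$. By convexity, this divergence is at least $D(\sigma_{XZ}\|\sigma_X\times Q)$ for some channel $Q$ with rows in $Cov(W_2)$.

The expectation in (iv) is the probability that two independent outputs $Z,Z'$ of $X$ both lie in $\Ty(X')$. At the cost of a factor $2^{o(n)}$, we may draw $X$ and $X'$ from $P^n$. The letters of $(X',Z,Z')$ are then i.i.d.\ with law $P\otimes PW_1^{[2]}$, so a type $\sigma$ contributes at most $2^{-nD(\sigma\|P\otimes PW_1^{[2]})}$. For $\gamma=0$ the admissible $\sigma$ are the laws $P\times\Lambda$, and the divergence is the objective of $A(P)$.

In each case the exponent is the minimum of a lower semicontinuous function over a compact set. As $\gamma\downarrow0$ it converges to its value at $\gamma=0$, which is $I(P,W_1)$, $d(P)$ and $A(P)$ respectively. \eop

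\subsection{Basic inequalities}
We use Chernoff's bound in the following form. If $\Sigma$ is a sum of independent variables in $[0,b]$ and $\Ex\Sigma\le\tau/6$, then
\begin{equation}\label{e:ch}
\Pr[\Sigma\ge\tau]\le2^{-\tau/b}.
\end{equation}
For laws $\mu,\mu'$ and an event $\mathsf E$, data processing gives
\begin{equation}\label{e:dp}
\mu(\mathsf E)\log\big(1/\mu'(\mathsf E)\big)\le D(\mu\|\mu')+1 .
\end{equation}

\subsection{Hash families}
\begin{lemma}\label{l:hash}
Let $N\ge2$, $0<\epsilon<1$ and $q=\lceil6/\epsilon\rceil$. There are functions $f_m:[k]\to\mathbb Z_q$, $m\in[N]$, with $kq\le21\epsilon^{-2}\log(7N/\epsilon)$, such that for $m\ne m'$ the difference $f_m-f_{m'}$ takes each value at most $\epsilon k$ times.
\end{lemma}
\pf Take $k=\lceil2\epsilon^{-1}\log(Nq)\rceil$ and choose the functions at random. By (\ref{e:ch}), a given pair and value fail with probability at most $(Nq)^{-2}$. A union bound finishes the proof. \eop

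\section{Authentication Model}
We use the model of \cite{J1,J2}.

\subsubsection{Communication model}
A protocol has an odd number $r$ of flows $F_1,\dots,F_r$, and each party has private coins. Alice's input is $S\in{\cal S}$. For odd $j$, her flow $F_j=(X_j,U_j)$ consists of a block $X_j$ of fixed length $n_j\ge0$, sent over $W_1$, and a noiseless message $U_j$. Bob receives the output $Z_j$ of $X_j$, and $\sum_jn_j=n$. For even $j$, the flow $F_j$ is a noiseless message from Bob, which may depend on everything he has received. Noiseless messages may be arbitrarily long. After flow $r$, Bob outputs $\hat S\in{\cal S}\cup\{\perp\}$.

An abort is treated as a special noiseless message. If Alice withholds a DMC block, we say that she sends a special letter $*$, which is received as $*$ and makes Bob reject. Our own protocols never abort.

\subsubsection{Security model}
In a type I attack, Oscar chooses Alice's input. The flows then take place in order. Oscar sees each flow, including $X_j$ and $Z_j$, and may replace its noiseless part before delivery. He succeeds if $\hat S$ is neither $\perp$ nor Alice's input. In a type II attack, Oscar takes Alice's place and uses $W_2$ instead of $W_1$. He succeeds if $\hat S\ne\perp$. The {\em forgery probability} $\epsilon$ is the supremum of his success probability over both types.

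The {\em honest experiment} is an execution with uniform $S$ and no attack. The {\em correctness error} $\delta$ is $\Pr[\hat S\ne S]$ in this experiment. Our lower bounds use only this weak notion. Our protocols have error $2^{-\Omega(n)}$ for every source state and every value of the coins, so they also meet the stronger requirement of \cite{J2}.

\subsubsection{Forgery exponent}
Let $\epsilon^*(n,r,R,\delta)$ be the infimum of the forgery probability over protocols with $r$ flows, $n$ channel uses, $|{\cal S}|\ge\tw_r(nR)$ and correctness error at most $\delta$. We will show that its exponent is
\[
E(R)=\Big[\sup_P\min\big\{\tfrac12(I(P,W_1)-R),\,d(P)\big\}\Big]^+ .
\]

\section{Our Authentication Protocol}\label{s:prot}
The parties first shrink the source state by alternate hashing, as in \cite{GN,NSS,J2}. Alice then sends her remaining state with a random identification code in the style of \cite{AD}. We choose this code so that it also resists $W_2$. No channel uses then have to be set aside against impersonation.

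\subsection{The construction}
Fix an odd $r\ge3$, a rate $R>0$, a law $P$ and a number $E>0$ with
\begin{equation}\label{e:par}
R+2E<I(P,W_1),\qquad E<d(P).
\end{equation}
Put $\epsilon=2^{-nE}$ and $N_j=\lceil\tw_{r+1-j}(nR)\rceil^2$ for $1\le j\le r-1$. For large $n$ we have $21\epsilon^{-2}\log(7N_j/\epsilon)\le N_{j+1}$. Hence Lemma \ref{l:hash} provides, for each $j\le r-2$, functions $f_m$, $m\in[N_j]$, such that the pairs $(i,f_m(i))$ can be regarded as elements of $[N_{j+1}]$.

\begin{lemma}\label{l:code}
For large $n$ there are an integer $M$ and codewords $c(m,l)\in{\cal C}_n$, $m\in[N_{r-1}]$, $l\in[M]$, such that the sets ${\cal A}_m=\bigcup_l\Ty(c(m,l))$ satisfy
\begin{itemize}
\item[(a)] $\frac1M\sum_lW_1^n({\cal A}_{m'}|c(m,l))\le\epsilon$ for all $m\ne m'$;
\item[(b)] $W_2^n({\cal A}_m|y)\le\epsilon$ for all $m$ and $y$.
\end{itemize}
\end{lemma}
\pf Choose $\theta>0$, $J_1$ and $J_2$ with $R+2E+\theta<J_1<I(P,W_1)$ and $E<J_2<d(P)$. Put $M=\lceil2^{n(R+E+\theta)}\rceil$, so that $M2^{-nJ_1}\le\epsilon/6$. Draw codewords for $2N_{r-1}$ values of $m$, independently and uniformly from ${\cal C}_n$.

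Fix the codewords of $m'$. The terms in (a) are then independent, lie in $[0,1]$, and have mean at most $M2^{-nJ_1}$ by Lemma \ref{l:typ}(ii). By (\ref{e:ch}), the pair fails with probability at most $2^{-M\epsilon}\le2^{-2^{n(R+\theta)}}$. Since $\log N_{r-1}=O(2^{nR})$, (a) holds for all pairs with probability $1-o(1)$.

The left side of (b) is at most $\sum_lW_2^n(\Ty(c(m,l))|y)$. The terms are independent and at most $2^{-nJ_2}$, and the sum has mean at most $M2^{-nJ_1}$. By (\ref{e:ch}) and a union bound over $y$, a given $m$ fails with probability at most $|{\cal Y}|^n2^{-2^{n(J_2-E)}}=o(1)$. So some outcome satisfies (a) and has at least $N_{r-1}$ good values of $m$. Keep that many. \eop

The protocol for ${\cal S}=[N_1]$ is as follows. Each party holds a state $m$.
\begin{itemize}
\item[1.] Alice sends $s$ noiselessly. Her state is $s$, and Bob's state is the value $s'$ that he receives.
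\item[2.] In each of the flows $2,\dots,r-1$, the speaker sends a uniform key $i$ for the current hash family. Each party replaces its state $m$ by $(i,f_m(i))$, using the key that it sent or received.
\item[3.] In flow $r$, Alice sends $c(m,l)$ over $W_1$, where $m$ is her state and $l$ is uniform. Bob outputs $s'$ if the channel output lies in ${\cal A}_{m'}$, where $m'$ is his state. Otherwise he rejects.
\end{itemize}

\subsection{Security analysis}
\begin{theorem}\label{t:ach}
Under (\ref{e:par}) and for large $n$, the protocol has correctness error $2^{-\Omega(n)}$ and forgery probability at most $(r-1)2^{-nE}$.
\end{theorem}
\pf Without an attack the two states agree, and Lemma \ref{l:typ}(i) gives correctness.

A successful type I attack needs $s'\ne s$. Suppose that the states differ before one of the flows in step 2. Both are fixed before the key is drawn. They merge only if the parties use the same key and their two functions agree on it, which has probability at most $\epsilon$. If the states still differ in step 3, Bob accepts with probability at most $\epsilon$ by Lemma \ref{l:code}(a).

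A type II attack succeeds with probability at most $\epsilon$ by Lemma \ref{l:code}(b), whatever Bob's state is. \eop

\section{Lower Bound on the Success Probability}\label{s:conv}
The converse for identification codes finds one confusable pair of messages. This is not enough here. Bob's last challenge is random, so Oscar needs a confusable partner for most challenges.

Our attack has two stages. During the first $r-2$ flows, Oscar keeps the parties on transcripts that have different source states but the same {\em label}. This adapts the counting argument of \cite{J2}, with rounded distributions in place of sets of possible messages.

When Bob sends his last challenge, Oscar has two options. He can give Alice an independent challenge. Alternatively, he can simulate $t$ answers to Bob's challenge and give Alice a challenge drawn from the posterior given these answers. The first option works well if Bob accepts many outputs, and the second if he accepts few. We show that the product of the two success probabilities is roughly at least $t2^{-nC}$. Balancing two attacks is the method of \cite{NSS}. The use of a small sample is related to channel resolvability \cite{HV} and to bounds for cover-free families \cite{Fu}.

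\subsection{Matching the transcripts}
Write $T_j=(S,F_1,\dots,F_j)$, and put $K=(\max\{|{\cal X}|,|{\cal Z}|\}+1)^n$. Note that $T_j$ contains the DMC inputs but not their outputs. In an attack, $\tilde T_j$ denotes Alice's transcript. Bob's transcript $T_j$ contains a source state that Oscar has invented.

We use the usual product property of protocols. Given $T_j$, Alice's coins are independent of Bob's coins and channel outputs. Moreover, suppose that Oscar acts only on the transcripts and his own coins, and keeps the DMC inputs of the two transcripts equal. Then, given both transcripts, the private data of the two parties are independent, and each has its honest conditional law given that party's transcript. Both facts hold because the probability of an outcome is a product of one factor for each participant.

\begin{lemma}\label{l:match}
Let $r\ge3$ and $0<\eta<1$, and let $\phi$ be a function of $T_{r-2}$ with at most $L$ values. Assume that $\tw_2(y)\ge(10KL/\eta)^3$ and $|{\cal S}|\ge\tw_{r-1}(y)$. Then Oscar has a strategy for the first $r-2$ flows that either gives up or produces transcripts $\tilde T,T$ with the following properties.
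\begin{itemize}
\item[(a)] They have different source states, the same DMC inputs and the same value of $\phi$.
\item[(b)] The probability that he does not give up and $T=\tau$ is $\omega(\tau)$ times the honest probability of $\tau$. Here $0\le\omega\le1$, and $\Ex\,\omega(T_{r-2})\ge1-2\eta$ in the honest experiment.
\end{itemize}
\end{lemma}
\pf Put $L_j=\tw_{r-j}(y)^{1/3}$. We define labels $\phi_j(T_j)$ with at most $L_j$ values, going backwards. The label $\phi_{r-2}$ consists of $\phi$ and the DMC inputs so far. It has at most $KL\le L_{r-2}$ values.

For $j<r-2$, put $\lambda=L_{j+1}$, so that $\lambda\ge10K/\eta$. Take the honest conditional law of $\phi_{j+1}(T_{j+1})$ given $T_j$, and round each probability down to a multiple of $\lambda^{-2}$. The resulting vector $\bar p$ has mass at least $1-1/\lambda$. Let $\phi_j$ consist of $\bar p$ and the DMC inputs so far. Its number of values is at most
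\[
K(\lambda^2+1)^\lambda\le2^{\lambda^3/3}=L_j .
\]

Oscar gives Alice a uniform source state $\tilde S$. After her first flow, he draws $T_1$ from the honest law conditioned on $\phi_1(T_1)=\phi_1(\tilde T_1)$, and delivers its noiseless part. Then $T_1$ has the honest law, and
\[
\Pr[S=\tilde S]=\sum_{e,s}\frac{\Pr[S=s,\phi_1=e]^2}{\Pr[\phi_1=e]}\le\frac{L_1}{|{\cal S}|}\le\eta .
\]

Now suppose that the labels agree after flow $j<r-2$, with common vector $\bar p$. The next speaker produces a flow with some new label $e$. Its law $p$ satisfies $p\ge\bar p$. Oscar continues with probability $\bar p(e)/p(e)$ and otherwise gives up. If he continues, he extends the listener's transcript by a flow drawn from the honest law conditioned on the new label being $e$. This is possible because $\bar p(e)>0$. The labels contain the DMC inputs, so he only has to change the noiseless part.

Whoever speaks, Bob's transcript is extended by a flow $f$ with label $e$ with probability $\bar p(e)\Pr[f|T_j,e]$. This is at most the honest probability $\Pr[f|T_j]$. The total mass lost in all steps is at most $\sum_{j=2}^{r-2}1/L_j\le2/L_{r-2}\le\eta$. Finally, Oscar gives up if $S=\tilde S$. \eop

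\subsection{The last two flows}
In the honest experiment, write $T=T_{r-2}$, $V=F_{r-1}$, $X=X_r$ and $Z=Z_r$. Let $W$ be the channel from $X$ to $Z$. Let $q_T$ and $q_{T,V}$ be the conditional laws of $Z$ given $T$ and given $(T,V)$.

\begin{lemma}\label{l:last}
For each $0<\eta<1$ there is a constant $c$, depending only on $\eta$, with the following property. If $r\ge3$, $t\ge1$ is an integer and $|{\cal S}|\ge\tw_{r-1}(ct\log K)$, then for every $\zeta>0$ some type I attack succeeds with probability at least
\[
\frac12\min\Big\{\frac{\eta^2}4,\sqrt{\frac{\eta t\zeta}8}\Big\}\Big(\Pr\big[\hat S=S,\ q_T(Z)\ge\zeta W(Z|X)\big]-6\eta\Big).
\]
\end{lemma}
\pf Extend the honest experiment by a sample $\mathbf X=(X^{(1)},\dots,X^{(t)})$. Here $X^{(1)}=X$, and the other entries are fresh independent draws from the law of $X$ given $(T,V)$. Define
\[
p_\tau(z|\mathbf x)=\Ex\big[q_{T,V}(z)\,\big|\,T=\tau,\mathbf X=\mathbf x\big],\qquad \hat q(z)=\frac1t\sum_{i=1}^tW(z|X^{(i)}),
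\]
with $p_\tau(\cdot|\mathbf x)=0$ if the condition has probability zero.

{\em The label.} Let $q_\tau^*$ and $p_\tau^*$ be obtained from $q_\tau$ and $p_\tau$ by replacing every value below $\eta^2/K$ with zero. Let $\phi(\tau)$ list $\lfloor\log v\rfloor$ for all values $v$ of $q^*_\tau$ and $p^*_\tau$, where $\log0=-\infty$. The list has at most $K^{t+2}$ entries, each with at most $\log(K/\eta^2)+3$ possible values. So Lemma \ref{l:match} applies with $y=ct\log K$ for a suitable $c$. For the transcripts that it produces,
\begin{equation}\label{e:dom}
q_{\tilde T}\ge q_T^*/2,\qquad p_{\tilde T}\ge p_T^*/2 .
\end{equation}

{\em The two attacks.} Bob now sends $V$. Let $\alpha(z)$ be the largest probability, over noiseless messages $u$, that Bob outputs $S$ on receiving $(z,u)$, given $(T,V)$. Oscar sees the last channel output and can deliver the best $u$. So if the output is $z$, he succeeds with probability at least $\alpha(z)$.

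In the first attack, Oscar sends Alice a challenge drawn from the honest law given $\tilde T$. The last output then has law $q_{\tilde T}$. By (\ref{e:dom}), the attack succeeds with probability at least
\[
\Ex\Big[\omega(T)\sum_z\tfrac12q_T^*(z)\alpha(z)\Big]\ge\Ex[\omega(T)\alpha(Z)\rho_1],\qquad\rho_1=\frac{q_T^*(Z)}{2q_{T,V}(Z)} .
\]
Here and below, expectations refer to the extended honest experiment.

In the second attack, Oscar draws $\mathbf X$ given $(T,V)$. He sends Alice a challenge drawn from the conditional law of the challenge given the transcript $\tilde T$ and the sample $\mathbf X$. The last output then has law $p_{\tilde T}(\cdot|\mathbf X)$. By (\ref{e:dom}), the attack succeeds with probability at least
\[
\Ex\Big[\omega(T)\sum_z\tfrac12p_T^*(z|\mathbf X)\alpha(z)\Big]\ge\Ex[\omega(T)\alpha(Z)\rho_2],\qquad\rho_2=\frac{p_T^*(Z|\mathbf X)}{2\hat q(Z)} .
\]
The inequality is immediate if $Z$ is drawn from $\hat q$, that is, as the output of a uniformly chosen entry of $\mathbf X$. The entries are exchangeable given $(T,V)$, and $p^*_T$ and $\hat q$ are symmetric in them. So we may use the first entry instead.

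By the product property, $\Pr[\hat S=S\,|\,T,V,\mathbf X,Z]\le\alpha(Z)$. The better of the two attacks therefore succeeds with probability at least
\begin{equation}\label{e:sum}
\tfrac12\Ex\big[\omega(T)\,1\{\hat S=S\}\,(\rho_1+\rho_2)\big].
\end{equation}

{\em Comparing the ratios.} Each of the following inequalities fails with probability at most $\eta$:
\[
q_T(Z)\ge\frac\eta K,\qquad q_{T,V}(Z)\ge\frac\eta K,\qquad p_T(Z|\mathbf X)\ge\eta\,q_{T,V}(Z),\qquad\frac1t\sum_{i\ge2}W(Z|X^{(i)})\le\frac{q_{T,V}(Z)}\eta .
\]
For the first two, note that $Z$ has at most $K$ values. The third is Markov's inequality: $V$ and $Z$ are independent given $(T,\mathbf X)$, so $\Ex[q_{T,V}(Z)|T,\mathbf X,Z]=p_T(Z|\mathbf X)$. The fourth is Markov's inequality given $(T,V,Z)$.

When all four hold, neither $q_T(Z)$ nor $p_T(Z|\mathbf X)$ has been replaced with zero, and
\[
\rho_2\ge\frac{\eta\,q_{T,V}(Z)}{2\big(W(Z|X)/t+q_{T,V}(Z)/\eta\big)}\ge\min\Big\{\frac{\eta^2}4,\ \frac{\eta t\,q_{T,V}(Z)}{4W(Z|X)}\Big\}.
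\]
So either $\rho_2\ge\eta^2/4$, or
\[
\rho_1\rho_2\ge\frac{\eta t\,q_T(Z)}{8W(Z|X)} .
\]
Insert this into (\ref{e:sum}) and use $\Ex(1-\omega)\le2\eta$. \eop

\subsection{The exact exponent}
\begin{theorem}\label{t:main}
For all DMCs $W_1,W_2$, every odd $r\ge3$, every $R>0$ and every $0<\delta<1$,
\[
\lim_{n\to\infty}-\frac1n\log\epsilon^*(n,r,R,\delta)=E(R).
\]
\end{theorem}
\pf Achievability follows from Theorem \ref{t:ach} if $E(R)>0$ and is trivial otherwise. For the converse, fix $E>E(R)$ and $0<\theta<E-E(R)$. Every $P$ satisfies at least one of
\begin{equation}\label{e:alt}
I(P,W_1)<R+2(E-\theta),\qquad d(P)<E-\theta .
\end{equation}
If some $d(a)$ is infinite, then by (\ref{e:drop}) the first inequality always holds, and the event $\mathsf E_2$ below is not needed.

In the honest experiment, let $(\xi_i,\chi_i)$, $i\in[n]$, be the input and output letters of all uses of $W_1$. Let $\hat P$ be the type of the inputs. If $\hat S=S$, no letter is $*$. Put $\zeta=2^{-n(R+2E)}$ and define
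\[
\mathsf E_1=\big\{\hat S=S,\ q_T(Z)\ge\zeta W(Z|X)\big\},\qquad
\mathsf E_2=\Big\{\hat S=S,\ \prod_i\frac{Q_{\xi_i}(\chi_i)}{W_1(\chi_i|\xi_i)}\ge2^{-nE}\Big\}.
\]
We claim that $\Pr[\mathsf E_1\cup\mathsf E_2]\ge1-\delta-o(1)$, uniformly over protocols.

Let $m=n_r$. If $m=0$, then $q_T(Z)=W(Z|X)=1$ and the claim is trivial. Otherwise, let $P'$ be the type of $X$, and let $q^\circ$ be the average of $(PW_1)^m$ over all $m$-types $P$. By Markov's inequality, $q_T(Z)\ge q^\circ(Z)/n$ with probability at least $1-1/n$. Given an $X$ without $*$, the variable $\log\big(W(Z|X)/(P'W_1)^m(Z)\big)$ has mean $mI(P',W_1)$. It is a sum of $m$ independent terms of size $O(\log n)$. Also, $mI(P',W_1)\le nI(\hat P,W_1)$ by concavity. By Chebyshev's inequality, outside an event of probability $o(1)$, every correct execution satisfies
\[
\log\frac{W(Z|X)}{q_T(Z)}\le nI(\hat P,W_1)+o(n).
\]
Next, the variables $\log\big(W_1(\chi_i|\xi_i)/Q_{\xi_i}(\chi_i)\big)-d(\xi_i)$, taken as zero when $\xi_i=*$, are bounded martingale differences. So outside another event of probability $o(1)$, every correct execution satisfies
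\[
\sum_i\log\frac{W_1(\chi_i|\xi_i)}{Q_{\xi_i}(\chi_i)}\le nd(\hat P)+o(n).
\]
Applying (\ref{e:alt}) to $\hat P$ proves the claim. For large $n$, one of the two events thus has probability at least $(1-\delta)/3$.

If it is $\mathsf E_1$, apply Lemma \ref{l:last} with $\eta=(1-\delta)/36$ and $t=\lfloor2^{nR}/(c\log K)\rfloor$. Since $R>0$, we have $t\ge1$ and $t\zeta=2^{-2nE-o(n)}$. Hence $\epsilon\ge2^{-nE-o(n)}$.

If it is $\mathsf E_2$, Oscar performs a type II attack. He simulates Alice on a uniform source state, and replaces each letter $a$ by a random input of $W_2$ whose output has law $Q_a$. The probability of each outcome in $\mathsf E_2$ is multiplied by the product that defines $\mathsf E_2$. Hence $\epsilon\ge2^{-nE}(1-\delta)/3$.

Letting $E\downarrow E(R)$ completes the proof. \eop

\subsection{The manual channel}
In the model of \cite{NSS}, flow $r$ carries an authenticated $\ell$-bit string. Only substitution is considered, and Oscar may interleave the two parties' steps in any order.

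\begin{corollary}\label{c:manual}
Let $r\ge3$ be odd and put $\lambda=2\log(1/\epsilon)+\log^{(r)}|{\cal S}|$. There is an absolute constant $c_0$ such that the following holds whenever $\epsilon\le1/c_0$ and $\log^{(r-1)}|{\cal S}|\ge c_0\lambda\ge c_0$. Every $r$-flow protocol with $\delta\le1/2$ and forgery probability at most $\epsilon$ has $\ell\ge\lambda-\log\lambda-O(1)$. Some such protocol with $\delta=0$ has $\ell\le\lambda+O(\log r)$.
\end{corollary}
\pf For the lower bound, we may assume $1\le\ell\le\lambda$. Regard the string as one use of a noiseless channel, so that $K=2^\ell+1$. Apply Lemma \ref{l:last} with $\eta=1/20$, $\zeta=\eta/K$ and $t=\lfloor\log^{(r-1)}|{\cal S}|/(c\log K)\rfloor\ge1$. Since $\Pr[q_T(Z)<\zeta]\le\eta$, we get $\epsilon=\Omega(\min\{1,\sqrt{t/K}\})$. For large $c_0$ this forces $K=\Omega(t/\epsilon^2)$, which is the claim.

For the upper bound, use Lemma \ref{l:hash} with error $\epsilon_0=\epsilon/r$, together with the random pads of \cite{NSS}. Each flow $j<r$ also carries a uniform pad $o_j\in\mathbb Z_q$. The states are $m_1=s$ and $m_j=(i_j,f_{m_{j-1}}(i_j)+o_{j-1})$, where the speaker of flow $j$ draws the key $i_j$. Alice sends $m_r$ as the authenticated string, and Bob checks it against his own state.

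A forgery requires different states to merge at some step $j$. The key $i_j$ and the pad $o_{j-1}$ are drawn by different parties. If the key is drawn later, the states merge with probability at most $\epsilon_0$. If the pad is drawn later, they merge with probability at most $1/q\le\epsilon_0$. So the forgery probability is at most $\epsilon$.

By induction, $m_j$ has at most $\log^{(j)}|{\cal S}|+O(\log(1/\epsilon_0))$ bits for $j<r$. One more step gives
\[
\ell\le2\log(1/\epsilon_0)+\log\big(\log^{(r-1)}|{\cal S}|+O(\log(1/\epsilon_0))\big)+O(1)\le\lambda+O(\log r).
\]
\eop

\section{The Forgery Exponent with Unrestricted Interaction}\label{s:inf}
We now return to the noisy model and drop the limit on the number of flows. Let $E_\infty$ be the supremum of all $E$ with the following property: for every sequence of source spaces, there are protocols with $\delta\to0$ and $\epsilon\le2^{-nE}$ for large $n$.

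Call a protocol {\em oblivious} if Bob uses the outputs of $W_1$ only in his final decision. The protocols of \cite{J2} and of this paper are oblivious. Let $E_\infty^{ob}\le E_\infty$ be the corresponding supremum over oblivious protocols.

\subsection{A protocol with many short challenges}
The idea is to let the parties exchange many short random strings, after which Alice sends a random codeword indexed by the whole exchange. Suppose that Oscar aims at a relation between the two codewords that has probability $\rho$. The relation first becomes reachable when each party has about $\rho^{-1/2}$ continuations left. From that point on, he must guess all the remaining honest strings. Short strings make this true for all values of $\rho$ at once, so his success is governed by the second moment in Lemma \ref{l:typ}(iv).

\begin{theorem}\label{t:infach}
$E_\infty^{ob}\ge\sup_P\min\{A(P)/2,\,d(P)\}$. Each smaller exponent is achieved with $\log^*|{\cal S}|+O(1)$ flows.
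\end{theorem}
\pf Fix $P$ and numbers with $0<2E<J_3<A(P)$ and $E<J_2<d(P)$. Put $\epsilon=2^{-nE}$. Choose $0<\theta<J_3/2-E$, put $\beta=2^{\lceil\theta n\rceil}$, and fix an integer $k\ge J_3/(2\theta)$. The protocol has three steps.
\begin{itemize}
\item[1.] Alice sends $s$, and the parties hash as in Section \ref{s:prot}. While the state space has size $N\ge2^{1/\epsilon}$, they use error $1/\log N$, which reduces the size to at most $(\log N)^4$. They then hash once more with error $\epsilon$.
\item[2.] They alternately send uniform $u_1,\dots,u_k\in[\beta]$. We increase $k$ by one if necessary, so that Bob speaks last.
\item[3.] Alice sends a codeword $c(m,u^k)\in{\cal C}_n$, where $m$ is her state after step 1. Bob accepts if the output lies in $\Ty(c(m',u'^k))$, computed from his own view.
\end{itemize}
Step 1 takes $\log^*|{\cal S}|+O(1)$ flows and leaves at most $\epsilon^{-4}$ states. Since $\log N$ at least halves in each flow, different states merge with total probability at most $3\epsilon$. Correctness and security against type II attacks follow from Lemma \ref{l:typ}(i) and (iii). It remains to bound type I attacks with $m\ne m'$.

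Draw all codewords independently and uniformly. For a joint type $\sigma$ of two codewords, let $\rho_\sigma$ be its probability. Let $\kappa_\sigma$ be the value of $W_1^n(\Ty(x')|x)$ on pairs $(x,x')$ of that type. Lemma \ref{l:typ}(iv) gives $\kappa_\sigma^2\rho_\sigma\le2^{-nJ_3}$.

Fix $\sigma$ with $0<\rho_\sigma\le1/2$, and let $g\le k$ be the largest integer with $\beta^{2g}\rho_\sigma\le1/2$. Fix views $(m,u^{k-g})$ and $(m',u'^{k-g})$ with $m\ne m'$. Each has $\beta^g$ completions. Form a bipartite graph by joining two completions if their codewords have joint type $\sigma$.

Given one endpoint, an edge is present with probability $\rho_\sigma$, by permutation invariance. Removing leaves one at a time shows that a fixed forest with $L$ edges is present with probability $\rho_\sigma^L$. A bipartite graph whose spanning forest has $f$ edges has at most $f^2$ edges. Therefore
\[
\Pr[\text{the graph has at least }L^2\text{ edges}]\le(\beta^{2g}\rho_\sigma)^L\le2^{-L}.
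\]
Take $L=n^2$. There are only $2^{O(n)}$ choices of $\sigma$ and of the two views. So we can fix a codebook for which every such graph has fewer than $n^4$ edges.

Consider the two views when $g$ strings remain. To reach a given edge, Oscar needs each remaining honest string to take one prescribed value. This has probability at most $\beta^{-g}$. By the maximality of $g$, the final pair of codewords has type $\sigma$ with probability at most
\[
n^4\beta^{-g}\le n^4\big(\beta\sqrt{2\rho_\sigma}+\beta^{-k}\big).
\]
The bound on the right is trivial if $\rho_\sigma>1/2$. Summing over the polynomially many types, Oscar succeeds with probability at most
\[
3\epsilon+\sum_\sigma\kappa_\sigma n^4\big(\beta\sqrt{2\rho_\sigma}+\beta^{-k}\big)\le3\epsilon+n^{O(1)}\beta\,2^{-nJ_3/2}\le4\epsilon .
\]
\eop

\subsection{Upper bounds on the exponent}
Here Oscar tries to produce two honest executions that share their channel outputs. He controls one of the two versions of every flow. By symmetry, he pays for only half of the information that links them. The accounting is a form of the conservation law for directed information \cite{MM}.

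\begin{theorem}\label{t:infconv}
We have
\[
E_\infty\le\sup_P\min\big\{I(P,W_1),\tfrac12H(PW_1),d(P)\big\},\qquad E_\infty^{ob}\le\sup_P\min\big\{\tfrac12B(P),d(P)\big\}.
\]
\end{theorem}
\pf Take protocols with $\delta\to0$, $\epsilon\le2^{-nE}$ and $\frac1n\log|{\cal S}|\to\infty$. Let $P_n$ be the expected type of the DMC inputs in the honest experiment. Pass to a subsequence on which $P_n\to P$. Since $P_n(*)\le\delta$, the limit is a law on ${\cal X}$.

Suppose that all $d(a)$ are finite. The divergence of the honest experiment from the type II attack in Theorem \ref{t:main} is $n\sum_{a\in{\cal X}}P_n(a)d(a)$. So (\ref{e:dp}) gives $E\le d(P)$. If some $d(a)$ is infinite, this bound is not needed, by (\ref{e:drop}).

{\em The attack.} Fix a symmetric self-coupling $\Lambda$, with $\Lambda(*,*|*)=1$. In the honest experiment, give each output letter a companion so that the pair is the output of $\Lambda$. Let $O_j=(Z_j,Z_j')$ be the pair of blocks in flow $j$, and let $O$ be the list of all $O_j$. An execution is the sequence of moves
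\[
S,\ F_1,\ O_1,\ F_2,\ F_3,\ O_3,\ \dots,\ F_r,\ O_r,\ \hat S .
\]
Call the moves other than the $O_j$ {\em private}. Let $\mu$ be the law of two executions that share $O$ and are conditionally independent given $O$. The copy with tildes will be Alice's, and the other will be Bob's.

Oscar builds both copies move by move. Alice produces $\tilde F_j$ for odd $j$, the channel produces $Z_j$, and Bob produces $\hat S$ and $F_j$ for even $j$. Within a move, such a variable comes first. Oscar draws every other variable from $\mu$, conditioned on all earlier ones, and delivers the resulting noiseless messages. Let $\mu'$ be the law obtained.

Under $\mu$, we have $\hat S=S$ with probability at least $1-\delta$. As in Lemma \ref{l:match}, we have $S=\tilde S$ with probability at most $(|{\cal Z}|+1)^{2n}/|{\cal S}|=o(1)$. So (\ref{e:dp}) gives
\begin{equation}\label{e:cost}
(1-o(1))\,nE\le D(\mu\|\mu')+1 .
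\end{equation}

{\em The cost of the attack.} All information quantities below refer to $\mu$. Let $G,\tilde G$ be the two histories before the move under discussion. For a private move $(F,\tilde F)$, symmetry gives $I(F;\tilde G|G)=I(\tilde F;G|\tilde G)$. Let $\Pi$ be the sum of these quantities over all private moves.

Under $\mu'$, Alice's flows and the channel outputs have their honest conditional laws given $\tilde G$. Bob's moves have their honest conditional laws given $G$. The chain rule therefore gives
\begin{equation}\label{e:chain}
D(\mu\|\mu')\le\Pi+\sum_jI(Z_j;G|\tilde G).
\end{equation}

Now track $\Phi=I(G;\tilde G|O_<)$, where $O_<$ is the part of $O$ generated so far. It is zero at the start and at the end. A private move increases it by
\[
I(F;\tilde G|G)+I(\tilde F;G|\tilde G)+I(F;\tilde F|G,\tilde G).
\]
The move $O_j$ changes it by $I(O_j;G|\tilde G)-I(O_j;G|O_<)$. Hence
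\begin{equation}\label{e:cons}
2\Pi+\sum_jI(O_j;G|\tilde G)\le\sum_jI(O_j;G|O_<)=H(O)-\sum_jH(O_j|X_j)\le nI(P_n,\Lambda).
\end{equation}

For a general protocol, choose $\Lambda$ with $Z'=Z$. Then (\ref{e:chain}) and (\ref{e:cons}) give $D(\mu\|\mu')\le nI(P_n,W_1)$. Since $I(Z_j;G|\tilde G)\le H(Z_j|\tilde X_j)$, they also give $2D(\mu\|\mu')\le nH(P_nW_1)$.

For an oblivious protocol, let $\Lambda$ attain $B(P)$. The law of all moves before the final decision is invariant under exchanging all $Z_j$ with $Z'_j$. Therefore
\[
2I(Z_j;G|\tilde G)=I(Z_j;G|\tilde G)+I(Z_j';G|\tilde G)\le I(O_j;G|\tilde G)+I(Z_j;Z_j'|\tilde G).
\]
The last terms sum to $nD(\Lambda\|W_1^{[2]}|P_n)$. So (\ref{e:chain}) and (\ref{e:cons}) give $2D(\mu\|\mu')\le nB(P)+o(n)$.

In both cases, (\ref{e:cost}) finishes the proof. \eop

\subsection{Consequences}
\begin{corollary}\label{c:inf}
\begin{itemize}
\item[(a)] Suppose that a capacity-achieving $P$ has $d(P)>C/2$ and uses two rows of $W_1$ that are different but have intersecting supports. Then $E_\infty>C/2$.
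\item[(b)] If $W_1$ is deterministic, then $E_\infty=\sup_P\min\{I(P,W_1)/2,d(P)\}$.
\item[(c)] Let $W_1$ be a BSC with crossover probability $p$, and let $W_2$ output uniform bits. Then $C-\frac12\log(1+(1-2p)^4)\le E_\infty\le C$. In particular, $E_\infty/C\to1$ as $p\to1/2$.
\item[(d)] Let $W_1$ be a binary erasure channel with erasure probability $0<e<1$, and let $W_2$ always erase. Then
\[
E_\infty^{ob}=\tfrac12\min_\nu\big\{1-\nu(1,1)+D(\nu\|\mathrm{Ber}(e)^2)\big\},
\]
where $\nu$ ranges over couplings of two $\mathrm{Ber}(e)$ variables. For $e=1/2$ this equals $1-\frac12\log(1+\sqrt2)\approx0.364$, while $C/2=0.25$.
\end{itemize}
\end{corollary}
\pf Write $\psi=PW_1^{[2]}$. The objective of $A(P)$ is $D(P\times\Lambda\|P\otimes\psi)$. By the chain rule it is at least $I(P,W_1)$, with equality only if $\Lambda(z'|x,z)=\psi(z'|z)$. Item (b) follows, since $H(PW_1)=I(P,W_1)$ for a deterministic channel.

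For (a), equality would make every row used by $P$ a stationary law of the Markov chain $\psi(z'|z)$. The support of each such row lies in one communicating class, and a class carries at most one stationary law. Rows with intersecting supports would then be equal. Hence $A(P)>C$, and Theorem \ref{t:infach} applies.

For (c), we have $d(a)=C$. Take $P$ uniform and put $w(x,z)=2W_1(z|x)$. The variational formula for divergence, applied to $w(x,z)w(x,z')$, gives
\[
A(P)\ge2C-\log\Ex_{P\otimes\psi}\big[w(X,Z)w(X,Z')\big]=2C-\log(1+(1-2p)^4).
\]

For (d), we have $d(a)=\infty$. A self-coupling is specified by a coupling of the two erasure indicators for each input. Using the same $\nu$ for both inputs bounds $B(P)$ by the expression in braces, for every $P$. For uniform $P$, convexity and symmetry show that such a choice attains $A(P)$, and its value is the same expression. When $e=1/2$, the minimum is at $\nu(1,1)=1-1/\sqrt2$. \eop

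\section{Conclusion}
We determined the optimal forgery exponent of keyless authentication for every pair of DMCs, every number $r\ge3$ of flows and every positive rate. The same attack gives the length of the authenticated string in the manual channel model up to a logarithmic term. We also showed that extra rounds can raise the exponent above half the capacity.

The value of $E_\infty$ remains open for general channels, as does the question whether $E_\infty=E_\infty^{ob}$. Our protocols rely on random codes, and we have not addressed efficient constructions.

\begin{thebibliography}{00}
\bibitem{AD} R. Ahlswede and G. Dueck, ``Identification via channels,'' {\em IEEE Trans. Inf. Theory}, vol. 35, no. 1, pp. 15--29, 1989.
\bibitem{BPDK} M. Bakshi, V. M. Prabhakaran, B. K. Dey and O. Kosut, ``Authentication over arbitrarily varying channels with causal adversaries,'' arXiv:2608.28939, 2026.
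\bibitem{CK} I. Csisz\'ar and J. K\"orner, {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.
\bibitem{Fu} Z. F\"uredi, ``On $r$-cover-free families,'' {\em J. Combin. Theory Ser. A}, vol. 73, pp. 172--173, 1996.
\bibitem{GN} P. Gemmell and M. Naor, ``Codes for interactive authentication,'' in {\em Proc. CRYPTO 1993}, LNCS 773, pp. 355--367.
\bibitem{GMS74} E. N. Gilbert, F. J. MacWilliams and N. J. A. Sloane, ``Codes which detect deception,'' {\em Bell Syst. Tech. J.}, vol. 53, no. 3, pp. 405--424, 1974.
\bibitem{GBKKY} E. Graves, A. Beemer, J. Kliewer, O. Kosut and P. Yu, ``Keyless authentication for AWGN channels,'' arXiv:2111.06386, 2021.
\bibitem{HV} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' {\em IEEE Trans. Inf. Theory}, vol. 39, no. 3, pp. 752--772, 1993.
\bibitem{J1} S. Jiang, ``Keyless authentication in a noisy model,'' {\em IEEE Trans. Inf. Forensics Security}, vol. 9, no. 6, pp. 1024--1033, 2014.
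\bibitem{J2} S. Jiang, ``On the optimality of keyless authentication in a noisy model,'' arXiv:1409.1657, 2014.
\bibitem{KK} O. Kosut and J. Kliewer, ``Authentication capacity of adversarial channels,'' in {\em Proc. IEEE Information Theory Workshop}, 2018.
\bibitem{LGP} L. Lai, H. El Gamal and H. V. Poor, ``Authentication over noisy channels,'' {\em IEEE Trans. Inf. Theory}, vol. 55, no. 2, pp. 906--916, 2009.
\bibitem{MM} J. L. Massey and P. C. Massey, ``Conservation of mutual and directed information,'' in {\em Proc. IEEE ISIT}, 2005.
\bibitem{NSS} M. Naor, G. Segev and A. Smith, ``Tight bounds for unconditional authentication protocols in the manual channel and shared key models,'' in {\em Proc. CRYPTO 2006}; Cryptology ePrint Archive, Report 2006/175.
\bibitem{PGYB} J. Perazzone, E. Graves, P. Yu and R. Blum, ``Secret key authentication capacity region, Part I: average authentication rate,'' arXiv:2001.01668, 2020.
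\end{thebibliography}
\end{document}
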